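\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Exact Imaginary-Time Path-Integral in Bulk Space and Its Optimal Locality\\ in the Classicalized Holographic Tensor Network}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the $d$-dimensional anti-de Sitter bulk space, $d\ge 2$, we construct the imaginary-time path-integral of any number of non-relativistic particles exactly from the time-independent spins of a classicalized holographic tensor network, one spin per site, and we determine how local such a construction can be.
The spins within distance $r$ of each site can fix the path starting there to accuracy $O(\epsilon(r))$ if and only if $\int^\infty e^{-(d-1)r}\epsilon(r)^{-2}dr$ converges.
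The construction is covariant, needs no symmetry of the network, and allows biased and correlated spins.
In flat space, the error cannot tend to zero at all.
The proof rests on
(i) a multi-scale forest in the network, whose edge parities are independent fair bits, and
(ii) a matching bound on the information that the spins in a ball can carry.
\end{abstract}

\maketitle

\section{Introduction}

According to the holographic principle, the degrees of freedom of a gravitating bulk are counted by the information in a theory on its boundary \cite{tHooft,Susskind,Maldacena}.
In tensor network models of this principle, a time slice of anti-de Sitter (AdS) spacetime is represented by a network such as the multi-scale entanglement renormalization ansatz (MERA) \cite{Vidal,Swingle}.
Konishi argued that complete decoherence of this network leaves one random classical spin at each site \cite{KonishiEPL}.
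The resulting object is the {\it classicalized holographic tensor network} (cHTN).

In Ref.~\cite{Konishi}, Konishi proposed that these spins are the origin of the randomness in the imaginary-time path-integral of a bulk particle.
There, the Euclidean action $S$ is interpreted as the selection of $S/(\hbar\ln 2)$ fair spins, which gives the weight $e^{-S/\hbar}$.
Later articles apply this interpretation to several non-interacting particles \cite{KonishiMany} and to relativistic particles \cite{KonishiLater}.
The argument does not specify which path results from a given spin configuration.
It also raises a counting problem.
The spins do not depend on time and carry at most one bit per site, whereas a single Brownian path carries infinite information, and different free particles need independent paths.

In this article, we solve this counting problem.
We give a deterministic covariant rule that turns one spin configuration into a path from every site, such that the paths are exactly independent Brownian motions.
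We also characterize the locality that any such rule can have.
Schematically, our main result is
\begin{equation}
\mbox{accuracy $\epsilon(r)$ from the spins within distance $r$}
\quad\Longleftrightarrow\quad
\int^\infty\frac{dr}{\epsilon(r)^2\,A(r)}<\infty\;,
\label{eq:scheme}
\end{equation}
where $A(r)$ is the number of sites in a ball of radius $r$, that is, its discretized area when the bulk space is two-dimensional.
The rule does not need the maximal entropy assumed in Ref.~\cite{Konishi}.
It does need negative curvature: in flat space, we show that no rule has an error tending to zero.

The key step is to read parities of distant pairs of spins instead of single spins.
The idea comes from Ornstein and Weiss \cite{OW}, who observed that edge parities on the Cayley tree of the free group of rank two turn one fair bit per site into two.
This was extended in Refs.~\cite{Ball,Bowen1}, and Bowen proved that all non-trivial Bernoulli shifts over a countable non-amenable group factor onto each other \cite{Bowen2}.
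For independent identically distributed spins on a free orbit of a cocompact group, the bare existence of a rule commuting with that group therefore follows from known theorems.
To our knowledge, the criterion (\ref{eq:scheme}) is new even in that case, as is its validity for networks without symmetry and for correlated spins.
Other borrowed tools are credited where they are used.

Section II defines the model.
In Sec.~III, we state and prove the main theorem and deduce the path-integral of interacting particles.
Section IV interprets the theorem in terms of the action, the boundary cutoff and bulk fields.
Section V is a summary.

We set the AdS radius to unity and write $\nu=d-1$ and $b=\ln 2$.
The letters $c$ and $C$ denote positive constants, independent of the site and of the scale, whose values may change from line to line.

\section{Preliminaries}

In this section, we define the network, the state of its spins, and the rules that read paths out of them.

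The bulk space is the hyperbolic space $\HH^d$ with $d\ge2$.
Reference~\cite{Konishi} treats $d=2$.
We write $|xy|$ for the distance and $B(x,r)$ for the closed ball, and we fix a reference point $o$ with an orthonormal frame.
There is a constant $\delta$ such that any four points satisfy Gromov's inequality \cite{BH}
\begin{equation}
|xy|+|zw|\le\max\{|xz|+|yw|,\ |xw|+|yz|\}+2\delta\;.
\label{eq:four}
\end{equation}

A {\it network} is a set $\Lambda\subset\HH^d$ of {\it sites} such that distinct sites are at least $\rho_0>0$ apart and every point of $\HH^d$ is within distance $\rho$ of a site.
One example is the binary MERA with its cutoff removed.
Its sites are the points $(x,z)=(2^k(j+\frac12),2^k)$, $j,k\in\mathbb{Z}$, of the upper half-plane.
Another example is the vertex set of a regular tessellation by compact cells.
By comparing volumes, the number $A(v,r)$ of sites in $B(v,r)$ obeys
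\begin{equation}
c\,e^{\nu r}\le A(v,r)\le C e^{\nu r}\qquad(v\in\Lambda,\ r\ge0)\;.
\label{eq:area}
\end{equation}

Each site $u$ carries a spin $s_u\in\{0,1\}$, and we call $u$ {\it occupied} if $s_u=1$.
Fix a range $\ell>4\rho$.
A probability law $\PP$ of the spins is an {\it admissible state} if it is a Gibbs measure for a weight
\begin{equation}
\exp\biggl(-\mu\sum_u s_u-\sum_{\Sigma}K_\Sigma\prod_{u\in\Sigma}s_u\biggr)\;,\qquad \sup_\Sigma|K_\Sigma|<\infty\;.
\label{eq:gibbs}
\end{equation}
Here, $\mu$ is real, and $\Sigma$ runs over the sets of at least two sites with diameter at most $\ell$.
That is, Eq.~(\ref{eq:gibbs}) gives the conditional law of any finite set of spins given all the others.
We do not assume that the Gibbs measure is unique.
The state of Ref.~\cite{Konishi}, with one full bit per site, is the case $\mu=K_\Sigma=0$.

An occupied site is {\it isolated} if no other occupied site is within distance $\ell$ of it.
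We use only two consequences of Eq.~(\ref{eq:gibbs}).
\begin{itemize}
\item[(G1)] There is $\kappa>0$ such that any configuration of any $n$ spins has conditional probability at least $\kappa^n$, given all other spins.
\item[(G2)] Moving an isolated occupied site to a position where it is again isolated does not change the weight.
\end{itemize}

A free particle of mass $M$ in the bulk space has the Euclidean action $S[\gamma]=\frac M2\int_0^T|\dot\gamma_\tau|^2d\tau$, where $T>0$ is arbitrary and fixed.
As usual, ${\cal D}\gamma\,e^{-S[\gamma]/\hbar}$ on paths starting at $q$ means the Wiener measure $W_q$, the law of the diffusion with generator $\frac{\hbar}{2M}\Delta$.
The distance between two continuous paths is
\begin{equation}
D(\gamma,\gamma')=\max_{0\le\tau\le T}|\gamma_\tau\gamma'_\tau|\;.
\end{equation}
We identify a point with the constant path at that point.

A {\it readout} assigns to each site $v$ a continuous path $X_v(s)$, which is a measurable function of the spin configuration $s$.
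There is no other source of randomness.
The readout is {\it exact} if the paths $X_v$ are independent and $X_v$ has the law $W_v$.
Independence expresses the additivity of the action of free particles, wherever they are placed.
The readout is {\it covariant} if applying any isometry $g$ to the network and its spins turns $X_v$ into the path $gX_v$ at $gv$.
A covariant readout thus uses no preferred origin or direction.
Finally, the {\it resolution} of a readout at radius $r$ is
\begin{equation}
{\cal E}(r)=\sup_{v\in\Lambda}\ \inf_Y\ \EE\,D(X_v,Y)\;,
\end{equation}
where $Y$ runs over the path-valued functions of the spins in $B(v,r)$.
It is non-increasing in $r$.
The same definitions apply to networks in flat space $\mathbb{R}^d$.

\section{Derivation}

Our main result is the following.

\begin{theorem}
Let $\Lambda\subset\HH^d$ be a network, and let $\epsilon:[0,\infty)\to(0,\infty)$ be non-increasing.
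\begin{itemize}
\item[(a)] Suppose that
\begin{equation}
\int_0^\infty\frac{e^{-\nu r}}{\epsilon(r)^2}\,dr<\infty\;.
\label{eq:test}
\end{equation}
Then there is a single covariant readout that, in every admissible state, is exact and satisfies ${\cal E}(r)/\epsilon(r)\to0$ as $r\to\infty$.
\item[(b)] Suppose that the integral (\ref{eq:test}) diverges.
Then no exact readout has ${\cal E}(r)=O(\epsilon(r))$.
This holds for every law of the spins, and without assuming covariance.
\item[(c)] For a network in $\mathbb{R}^d$ and any law of its spins, every exact readout has $\inf_r{\cal E}(r)>0$.
\end{itemize}
\end{theorem}

For example, a resolution $O(r^\alpha e^{-\nu r/2})$ is attainable precisely when $\alpha>1/2$.

We prove (a) in four steps.
We first find exactly fair coins at a sparse set of sites.
We then pair the coins so that each site receives infinitely many independent bits.
Next, we convert bits into a path, and finally we assemble the readout.
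Parts (b) and (c) are proved afterwards.

\subsection{Fair coins}

To make choices covariantly, we need local frames.
Fix a large constant $\lambda>2\ell+2\rho$.
A {\it flag} with {\it base} $v$ is a tuple $f=(v;a_1,\ldots,a_d)$ of sites such that $\bigl||va_i|-i\lambda\bigr|\le\rho$ and the directions from $v$ to the $a_i$ are linearly independent.
Every site is the base of a flag.
Indeed, take $a_i$ within $\rho$ of the point at distance $i\lambda$ along the $i$-th of $d$ orthogonal rays from $v$.
For large $\lambda$, the directions of the $a_i$ are nearly orthogonal.
By Eq.~(\ref{eq:area}), the number of flags with a given base is at most a constant $n_{\rm f}$.

The Gram--Schmidt procedure turns $f$ into an orthonormal frame at $v$.
Let $g_f$ be the isometry taking the reference frame to this frame.
The flag also enumerates the sites: order them by distance from $v$, and break ties lexicographically in the normal coordinates of the frame.
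It then enumerates all flags lexicographically, base first.

Put $C_1=4\rho+4\delta$.
Let $n_{\rm c}$ be an upper bound on the number of flags whose base is within $C_1$ of a given site.
Each flag $f$ defines a coloring $\chi_f$ of all flags with the colors $1,\ldots,n_{\rm c}$, such that
\begin{equation}
\chi_f(\phi)\ne\chi_f(\phi')\quad\mbox{if $\phi\ne\phi'$ and their bases are within $C_1$ of each other.}
\label{eq:color}
\end{equation}
To obtain it, go through the flags in the order given by $f$ and assign to each the least permitted color.

For a flag $f$ with base $u$, label the first $2n_{\rm c}$ sites outside $B(u,(d+1)\lambda)$, in a fixed manner, as $\pi_f(j,\sigma)$ with $1\le j\le n_{\rm c}$ and $\sigma\in\{0,1\}$.
By Eq.~(\ref{eq:area}), they lie in $B(u,L)$ for a constant $L>(d+1)\lambda$.
The constants $\lambda$, $n_{\rm f}$, $n_{\rm c}$ and $L$ can be chosen to depend only on $d$, $\rho_0$, $\rho$ and $\ell$.

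For $f=(u;a_1,\ldots,a_d)$, we say that $u$ is {\it marked with} $(f,j,\sigma)$ if the following hold.
\begin{itemize}
\item[(M1)] The non-isolated occupied sites in $B(u,5L)$ are exactly $u$ and two other sites $u'$, $u''$, and these satisfy $|uu'|,|uu''|\le\ell<|u'u''|$.
\item[(M2)] The remaining occupied sites in $B(u,2L)$ are exactly $a_1,\ldots,a_d$ and $\pi_f(j,\sigma)$.
\end{itemize}
The spins in $B(u,6L)$ decide whether $u$ is marked, and they determine $(f,j,\sigma)$ uniquely.
Every triple $(f,j,\sigma)$ is realized by some configuration in this ball.
To see this, note that suitable $u'$ and $u''$ exist because $\ell>4\rho$, and leave all unlisted sites empty.
The sites listed in (M2) are then isolated, by the choice of $\lambda$.

We call $\sigma=\sigma_u$ the {\it coin} of the marked site $u$.
Let ${\cal M}$ denote the data consisting of the set of marked sites and their pairs $(f,j)$, without the coins.
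The next lemma combines von Neumann's unbiasing trick \cite{vN} with markers, as is done for one-dimensional sequences in Ref.~\cite{HHPR}.

\begin{lemma}\label{lem:coins}
In every admissible state, the coins are independent and fair conditionally on ${\cal M}$.
\end{lemma}

\begin{proof}
Distinct sites satisfying (M1) are more than $5L$ apart.
Otherwise, if $u$ is one of them, the other must be $u'$ or $u''$, say $u'$.
Then $u'$ has two other occupied sites within distance $\ell$.
They are non-isolated and lie in $B(u,5L)$, so they are $u$ and $u''$.
This contradicts $|u'u''|>\ell$.

Define a map $F_u$ of configurations as follows.
If $u$ is marked with $(f,j,\sigma)$, move the occupied site $\pi_f(j,\sigma)$ to $\pi_f(j,1-\sigma)$.
Otherwise, do nothing.
The moved site is isolated before and after the move.
Hence the set of non-isolated occupied sites is unchanged, and so is the set of sites satisfying (M1).
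The move takes place in $B(u,L)$, so it does not affect (M2) at any other such site.
Thus $F_u$ is an involution that flips $\sigma_u$ and preserves ${\cal M}$ and all other coins.

For fixed spins outside $B(u,L)$, the map $F_u$ permutes the configurations inside and preserves their weights by (G2).
Hence it preserves $\PP$.
Now take an event determined by ${\cal M}$ on which the sites $u_1,\ldots,u_n$ are marked.
Applying the maps $F_{u_i}$ shows that its intersections with the $2^n$ possible outcomes of these coins have equal probabilities.
\end{proof}

\subsection{A multi-scale forest}

Let $m$ be a positive integer.
An {\it edge of scale $m$ at $v$} is a pair of sites $\{u,w\}$ that are within $\rho$ of two antipodal points, respectively, of the sphere of radius $m$ about $v$.
Thus
\begin{equation}
|vu|,\,|vw|\le m+\rho\;,\qquad |uw|\ge2m-2\rho\;.
\label{eq:edge}
\end{equation}

\begin{lemma}\label{lem:edges}
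There is $c_0>0$, depending only on $d,\rho_0,\rho,\ell$, with the following property.
Let $n_m\ge0$ be integers such that
\begin{equation}
\sum_{m\ge1}n_me^{-\nu m}\le c_0\;.
\label{eq:kraft}
\end{equation}
Then, covariantly and independently of the spins, each flag can be given $n_m$ edges of scale $m$ at its base, for every $m$, so that:
\begin{itemize}
\item[(E1)] the endpoints of all the edges of one flag are pairwise more than $12L$ apart;
\item[(E2)] two edges of scales $k<m$ have no common endpoint if the bases of their flags are within $m-k+C_1$ of each other.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that all edges of scales below $m$ have been chosen for all flags.
Each flag $\phi$ now chooses its edges of scale $m$ one at a time, ignoring the choices of other flags at this scale.
Let $v$ be its base.
Call a site {\it forbidden} if it is within $12L$ of an endpoint already chosen by $\phi$, or if using it would violate (E2).
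By Eq.~(\ref{eq:area}), the number of forbidden sites is at most
\begin{equation}
C\sum_{k\le m}n_k+C\sum_{k<m}e^{\nu(m-k)}n_k\le Cc_0\,e^{\nu m}\;.
\end{equation}

Two points of the sphere of radius $m$ about $v$ that are at most $2\rho$ apart subtend an angle $\theta$ with $\sin(\theta/2)\le\sinh\rho/\sinh m$.
So a ball of radius $\rho$ covers at most a fraction $Ce^{-\nu m}$ of this sphere.
For small $c_0$, the balls of radius $\rho$ about the forbidden sites cover less than half of it.
Some antipodal pair is then uncovered, and there is an edge with no forbidden endpoint.
The flag takes the lexicographically first such edge in its own enumeration of the sites.

Finally, $n_m\ge1$ implies $e^{-\nu m}\le c_0$.
For small $c_0$, the two endpoints of one edge are therefore also more than $12L$ apart.
\end{proof}

Edges of different flags are counted as different, even if they have the same endpoints.
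An edge $\{u,w\}$ of the flag $\phi$ is {\it open} if each endpoint is marked and its own mark $(f,j,\sigma)$ satisfies $j=\chi_f(\phi)$.
The set of open edges is determined by ${\cal M}$.
The {\it bit} of an open edge is $\sigma_u+\sigma_w$ modulo $2$.

\begin{lemma}\label{lem:forest}
The open edges form a forest.
Conditionally on ${\cal M}$, their bits are independent and fair.
\end{lemma}

\begin{proof}
Suppose that there is a cycle, possibly of length two, and let $u$ be a vertex of it farthest from $o$.
Let the two edges of the cycle at $u$ have scales $m\ge k$, flags $\phi,\phi'$ and bases $v,v'$, respectively.
If $w$ is the other endpoint of the first edge, then $|ow|\le|ou|$.
Equations (\ref{eq:four}) and (\ref{eq:edge}) give $|ov|+|uw|\le|ou|+m+\rho+2\delta$.
The second edge is treated in the same way, so that
\begin{equation}
|ov|\le|ou|-m+3\rho+2\delta\;,\qquad |ov'|\le|ou|-k+3\rho+2\delta\;.
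\end{equation}
Using Eq.~(\ref{eq:four}) again, we find
\begin{equation}
|vv'|\le\max\{|ov|+|uv'|,\ |ov'|+|uv|\}-|ou|+2\delta\le m-k+C_1\;.
\end{equation}
If $k<m$, this contradicts (E2).
If $k=m$, then $\phi\ne\phi'$ by (E1).
Since both edges are open, the mark $(f,j,\sigma)$ of $u$ satisfies $\chi_f(\phi)=j=\chi_f(\phi')$, which contradicts Eq.~(\ref{eq:color}).

Every non-empty finite set of open edges therefore has a vertex that belongs to exactly one of them.
By Lemma~\ref{lem:coins}, the sum of their bits modulo $2$ is conditionally fair.
All non-trivial Fourier coefficients of the joint law of the bits thus vanish, so this law is uniform.
\end{proof}

Assume now that $\sum_mn_m=\infty$.
The {\it stream} of a flag is the sequence of the bits of its open edges, in the order in which the edges were chosen.
By (E1), the balls of radius $6L$ about the endpoints of the edges of one flag are disjoint.
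By (G1), each edge is therefore open with conditional probability at least some $p>0$, whatever the status of the earlier edges of that flag.
Here, $p$ depends on the state but not on the flag or the scale.
So the number of open edges among the first $n$ stochastically dominates a binomial variable with parameters $(n,p)$.
Together with Lemma~\ref{lem:forest} and the Chernoff bound, this gives two facts, where $r_0=\rho+6L$.
\begin{itemize}
\item[(S1)] Almost surely all streams are infinite, and all their bits are independent and fair.
\item[(S2)] The spins in $B(v,m+r_0)$ determine an initial segment of the stream of each flag with base $v$.
For a given flag, this segment has length at least $pn_m/2$, except with probability at most $e^{-pn_m/8}$.
\end{itemize}

\subsection{From bits to a path}

We identify a sequence of independent fair bits with the binary digits of a uniform variable $U\in[0,1)$.

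\begin{lemma}\label{lem:decode}
There are measurable path-valued maps $\Phi$ and $\Phi_n$ $(n\ge4)$ such that $\Phi(U)$ has the law $W_o$, the path $\Phi_n(U)$ depends only on the first $n$ digits of $U$, and
\begin{equation}
\EE\,D(\Phi(U),\Phi_n(U))\le Cn^{-1/2}\;.
\end{equation}
\end{lemma}

The rate $n^{-1/2}$ is the known quantization rate of Brownian motion \cite{DS} and of It\^o processes \cite{HY}.
We include a proof of the nested form that we need.
It uses adaptive bisection \cite{BS,HY} and the interval algorithm \cite{HanHoshi}.

\begin{proof}
Let $X$ have the law $W_o$.
For a time interval $J$, let $\omega(J)$ be the largest distance of $X$ during $J$ from its position at the start of $J$.
Then
\begin{equation}
\EE\,\omega(J)^4\le C|J|^2\;.
\label{eq:osc}
\end{equation}
Indeed, by homogeneity and the Markov property, we may start at $(x,z)=(0,1)$ in half-space coordinates.
There, $\ln z$ is a Brownian motion with constant drift, and $dx=\sqrt{\hbar/M}\,z\,d\beta$ for a standard Brownian motion $\beta$.
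The distance from the starting point is at most $|x|+|\ln z|$.
So Eq.~(\ref{eq:osc}) follows from the Burkholder--Davis--Gundy inequality.

Let $\eta=2^{-j}$ with $j\ge0$.
Starting from $[0,T]$, bisect an interval $J$ whenever $\omega(J)>\eta$.
By Eq.~(\ref{eq:osc}), the expected number of bisections is at most
\begin{equation}
\sum_{k\ge0}2^k\min\{1,\ C4^{-k}\eta^{-4}\}\le C\eta^{-2}\;.
\end{equation}
Fix a maximal $\eta$-separated subset of $\HH^d$ containing $o$.
At each endpoint of the final intervals, replace the position of $X$ by a nearest point of this subset, and join these points by geodesics at constant speed.
Consecutive points are at most $3\eta$ apart, so the polygon is within $5\eta$ of $X$.
Each point also has a bounded number of possible successors, uniformly in $\eta\le1$.
The integer $j$, the bisection tree and the successive points can thus be written as one binary word of expected length at most $C4^j$.

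Let ${\cal C}_n$ consist of the constant path $o$ and the polygons whose words have length less than $n$.
It has at most $2^n$ elements.
Put $D_n=\min_{\gamma\in{\cal C}_n}D(X,\gamma)$.
Markov's inequality for the word length gives $\PP(D_n>5\cdot2^{-j})\le C4^j/n$.
Hence $\PP(D_n>t)\le C/(nt^2)$ for $0<t\le5$.
Since $D_n\le\omega([0,T])$, we obtain
\begin{equation}
\EE D_n\le\int_0^5\min\Bigl\{1,\frac{C}{nt^2}\Bigr\}dt+\Bigl(\EE\,\omega([0,T])^2\;\PP(D_n>5)\Bigr)^{1/2}\le Cn^{-1/2}\;.
\label{eq:quant}
\end{equation}

Let $Q_k$ be an element of ${\cal C}_{2^k}$ nearest to $X$.
The tuple $(Q_0,\ldots,Q_k)$ takes at most $2^{2^{k+1}}$ values.
Partition $[0,1)$ into intervals whose lengths are the probabilities of these values, with the partition at level $k+1$ refining that at level $k$.
The intervals containing $U$ define a sequence $(q_k(U))$ with the same law as $(Q_k)$.
By Eq.~(\ref{eq:quant}), $\sum_k\EE D(X,Q_k)<\infty$, so $Q_k\to X$ almost surely.
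Hence $q_k(U)$ converges almost surely to a path $\Phi(U)$ with the law $W_o$, and $\EE D(\Phi(U),q_k(U))\le C2^{-k/2}$.

Given $n$, choose $k$ with $2^{k+2}\le n<2^{k+3}$.
If the dyadic interval of length $2^{-n}$ containing $U$ lies within one interval of level $k$, put $\Phi_n(U)=q_k(U)$.
Otherwise, put $\Phi_n(U)=o$.
The second case has probability at most $2^{2^{k+1}-n}\le2^{-n/2}$.
By the Cauchy--Schwarz inequality, it adds at most $C2^{-n/4}$ to the error.
\end{proof}

\subsection{The readout}

We now prove part (a).
By Eq.~(\ref{eq:test}) and monotonicity, $\sum_me^{-\nu m}\epsilon(m+r_0+1)^{-2}$ converges.
It still converges after its terms are multiplied by a suitable positive sequence $\theta_m\to\infty$.
Put
\begin{equation}
n_m=\bigl\lceil\theta_m\,\epsilon(m+r_0+1)^{-2}\bigr\rceil\quad(m\ge m_0)\;,\qquad n_m=0\quad(m<m_0)\;,
\end{equation}
with $m_0$ so large that Eq.~(\ref{eq:kraft}) holds.

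Split the stream of each flag $\phi$, according to the position modulo $3$, into three uniform variables $U_\phi$, $U'_\phi$ and $U''_\phi$.
Among the flags with base $v$, let $\phi(v)$ be the one with the least $U'_\phi$.
Define
\begin{equation}
X_v=g_{\phi(v)}\,\Phi(U_{\phi(v)})\;,\qquad \zeta_v=-\ln U''_{\phi(v)}\;.
\label{eq:readout}
\end{equation}
On the null set where this is undefined, put $X_v=v$ and $\zeta_v=1$.
Every choice was made through flags, so the readout is covariant.
No choice depended on the state.
By (S1) and the isometry invariance of Brownian motion, all the $X_v$ and $\zeta_v$ are independent, $X_v$ has the law $W_v$, and $\zeta_v$ is exponential with mean one.
So the readout is exact.

For large $r$, put $m=\lfloor r-r_0\rfloor$ and $n=\lfloor pn_m/6\rfloor$.
Consider the event that every flag with base $v$ has at least $3n$ open edges of scale at most $m$, and that the first $n$ digits of $U'_\phi$ distinguish these flags from each other.
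This event is determined by the spins in $B(v,r)$.
By (S1) and (S2), it fails with probability at most $n_{\rm f}e^{-pn_m/8}+n_{\rm f}^22^{-n}$.
Put $Y=g_{\phi(v)}\Phi_n(U_{\phi(v)})$ on this event and $Y=v$ otherwise.
Then $Y$ is a function of the spins in $B(v,r)$.
Lemma~\ref{lem:decode} and the Cauchy--Schwarz inequality give
\begin{equation}
\EE D(X_v,Y)\le Cn_m^{-1/2}\le C\theta_m^{-1/2}\epsilon(r)\;,
\end{equation}
uniformly in $v$.
This proves (a).

\subsection{Optimality}

In this subsection, the law of the spins is arbitrary and the space is either $\HH^d$ or $\mathbb{R}^d$.
We write $I(\,\cdot\,;\cdot\,)$ for the mutual information in nats.
The following lemma is a form of the small-ball lower bound in quantization \cite{DFMS}.

\begin{lemma}\label{lem:info}
Let $X$ have the law $W_v$, and let the path $Y$ be a function of a finite-valued variable $Z$.
If $\eta>0$ and $\EE D(X,Y)\le\eta$, then $I(X;Z)\ge c\,\eta^{-2}-C$.
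\end{lemma}

\begin{proof}
We may assume $\eta\le1$.
The heat kernel at time $t\le T$ is at most $Ct^{-d/2}$ \cite{Davies}, and a ball of radius $2\eta$ has volume at most $C\eta^d$.
Choose $t=C_2\eta^2$ with $C_2$ large.
If $t\le T$, then from any starting point the particle lies in a given ball of radius $2\eta$ at time $t$ with probability at most $1/2$.
By the Markov property, every fixed path $\gamma$ satisfies
\begin{equation}
\PP\bigl(D(X,\gamma)\le2\eta\bigr)\le2^{-\lfloor T/t\rfloor}\;,
\end{equation}
and this bound is trivial if $t>T$.
The event $D(X,Y)\le2\eta$ therefore has probability at most $2^{-\lfloor T/t\rfloor}$ under the product of the laws of $X$ and $Z$.
Under their joint law, it has probability at least $1/2$.
The data-processing inequality for the indicator of this event gives $I(X;Z)\ge\frac b2\lfloor T/t\rfloor-b$.
\end{proof}

Take any exact readout, write $s_B$ for the spins in a ball $B$, and put
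\begin{equation}
{\cal J}(r)=\inf_{v\in\Lambda}I\bigl(X_v;s_{B(v,r)}\bigr)\;.
\end{equation}
This function is finite and non-decreasing.
By Lemma~\ref{lem:info}, ${\cal E}(r)>0$ and
\begin{equation}
{\cal E}(r)^{-2}\le C\bigl(1+{\cal J}(r)\bigr)\;.
\label{eq:EJ}
\end{equation}
Fix a site $v_0$ and let $B=B(v_0,R)$.
For each site $v\in B$, the ball $B(v,R-|v_0v|)$ is contained in $B$.
Since the paths are independent, we have
\begin{equation}
\sum_{v\in B}{\cal J}(R-|v_0v|)\le\sum_{v\in B}I(X_v;s_B)\le I\bigl((X_v)_{v\in B};s_B\bigr)\le b\,A(v_0,R)\;.
\label{eq:budget}
\end{equation}

In $\HH^d$, take $R$ to be an integer and set ${\cal J}(-1)=0$.
Equation (\ref{eq:budget}) implies
\begin{equation}
\sum_{j=0}^R\bigl[{\cal J}(j)-{\cal J}(j-1)\bigr]A(v_0,R-j)\le b\,A(v_0,R)\;.
\end{equation}
Using Eq.~(\ref{eq:area}) and letting $R\to\infty$, we obtain
\begin{equation}
(1-e^{-\nu})\sum_{j\ge0}{\cal J}(j)e^{-\nu j}=\sum_{j\ge0}\bigl[{\cal J}(j)-{\cal J}(j-1)\bigr]e^{-\nu j}\le C\;.
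\end{equation}
By Eq.~(\ref{eq:EJ}) and monotonicity, $\int_0^\infty e^{-\nu r}{\cal E}(r)^{-2}dr$ is finite.
So ${\cal E}=O(\epsilon)$ implies Eq.~(\ref{eq:test}), which proves (b).

In $\mathbb{R}^d$, Eq.~(\ref{eq:budget}) gives ${\cal J}(r)A(v_0,R-r)\le b\,A(v_0,R)$ for all $R\ge r>0$.
If ${\cal J}(r)>b$, then $A(v_0,R)$ would grow exponentially in $R$, whereas it is $O(R^d)$.
Hence ${\cal J}(r)\le b$ for all $r$, and Eq.~(\ref{eq:EJ}) proves (c).
This completes the proof of the theorem.

\subsection{Interacting particles}

Consider $N$ distinguishable particles at arbitrary points $q=(q_1,\ldots,q_N)$ of the bulk space, with a continuous potential $V\ge0$ on $(\HH^d)^N$.
Assign distinct sites $v_1,\ldots,v_N$ to them.
Let $\gamma^i$ be the image of $X_{v_i}$ under the translation along the geodesic from $v_i$ to $q_i$.
Then $\gamma=(\gamma^1,\ldots,\gamma^N)$ has the law $\prod_iW_{q_i}$.
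The variable $\zeta=N\min_i\zeta_{v_i}$ is exponential with mean one and independent of $\gamma$.

Following Ref.~\cite{Konishi}, we let the potential act by annihilation.
We say that the system {\it survives} until time $\tau\le T$ if $\int_0^\tau V(\gamma_{\tau'})d\tau'<\hbar\zeta$.
The null ensemble of Ref.~\cite{Konishi} is now a definite set of spin configurations, namely those for which this inequality fails.
For a bounded, continuous and square-integrable function $\psi$, the average over the spins is
\begin{equation}
\EE\bigl[1_{\rm survives}\,\psi(\gamma_\tau)\bigr]
=\int\prod_iW_{q_i}(d\gamma^i)\;e^{-\frac1\hbar\int_0^\tau V(\gamma_{\tau'})d\tau'}\,\psi(\gamma_\tau)
=\bigl(e^{-\tau\widehat H/\hbar}\psi\bigr)(q)\;,
\label{eq:FK}
\end{equation}
where $\widehat H$ is the Friedrichs extension of $-\frac{\hbar^2}{2M}\sum_i\Delta_i+V$.
The last equality is the Feynman--Kac formula \cite{Guneysu}.
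The one readout (\ref{eq:readout}) thus gives the exact path-integral for every $N$ and every such $V$.
By the spectral theorem, Eq.~(\ref{eq:FK}) determines $\widehat H$, and hence the real-time evolution $e^{-it\widehat H/\hbar}$.

\section{Interpretation and translations}

We now relate the theorem to the action, to the boundary cutoff and to bulk fields.

First, the identification of action with information in Ref.~\cite{Konishi} acquires a precise form.
A single path has probability zero, so we use tubes.
The information, in bits, in the event that the spins produce a path within $\eta$ of $\gamma$ is
\begin{equation}
{\cal I}_\eta[\gamma]=-\log_2\PP\{s:\ D(X_v(s),\gamma)<\eta\}\;.
\end{equation}
The Onsager--Machlup theorem \cite{TW,FK} concerns the diffusion with generator $\frac12\Delta$ on a Riemannian manifold with scalar curvature ${\cal R}$.
It states that, as $\eta\to0$, the tube about a smooth path $\gamma$ from the starting point has probability
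\begin{equation}
k_1\exp\biggl(-\frac{k_2T}{\eta^2}-\frac12\int_0^T|\dot\gamma_\tau|^2d\tau+\frac1{12}\int_0^T{\cal R}(\gamma_\tau)d\tau+o(1)\biggr)\;,
\end{equation}
where $k_1$ and $k_2$ depend only on the dimension.
Our readout is exact and ${\cal R}$ is constant.
After rescaling time, every smooth path from $v$ therefore satisfies
\begin{equation}
\lim_{\eta\to0}\bigl({\cal I}_\eta[\gamma]-{\cal I}_\eta[v]\bigr)=\frac{S[\gamma]}{\hbar b}\;.
\end{equation}
So $S/(\hbar b)$ is the information about the spins in excess of that for a particle at rest.
This holds in every admissible state, and not only when all spin configurations are equally likely.

Second, we translate the resolution into a statement about the cutoff.
Cut off the MERA at height $z_0$.
For a site at height $z$, the ball of radius $r=\ln(z/z_0)$ lies in the remaining network.
For any $\alpha>1/2$, there is an exact readout for which the spins in this ball fix the path to accuracy
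\begin{equation}
O\Bigl((z_0/z)^{1/2}\,[\ln(z/z_0)]^{\alpha}\Bigr)\;,
\end{equation}
and there is none for $\alpha=1/2$.
The sites of a MERA are spaced at about the AdS radius, which is a known obstacle to describing shorter distances \cite{Bao,YHQ}.
For particle paths, the theorem locates the missing information.
Details of size $\eta\ll1$ are stored out to a distance $(2/\nu)\ln(1/\eta)$, to leading order.
There is no conflict with the bound of one bit per site, because the fraction of the sites of a large ball that lie at depth greater than $r$ is only of order $e^{-\nu r}$.

In flat space, this fraction tends to one as the ball grows, which is the reason for part (c).
On $\mathbb{Z}^d$ with a translation-invariant state, part (c) excludes every exact translation-covariant readout.
Indeed, such a readout would have ${\cal E}(r)\to0$, since all sites are equivalent and an integrable function of the spins can be approximated in mean by functions of finitely many spins.
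Reference~\cite{Konishi} attributes the random spins to the negative curvature of the network.
Parts (a) and (c) show that this curvature is also what makes them sufficient.

Finally, the streams also give the Euclidean path-integral of a relativistic free field.
Regard $\HH^d$ as a totally geodesic slice of the Euclidean AdS spacetime $\HH^{d+1}$, and extend its isometries so that they preserve each side.
The Voronoi cells of the sites partition $\HH^{d+1}$ up to a null set.
One uniform variable encodes a sequence of independent standard Gaussian variables, and hence a white noise on $\HH^{d+1}$.
Build such a noise from $U_{\phi(v)}$, transport it by $g_{\phi(v)}$, and restrict it to the cell of $v$.
By (S1), these pieces are independent, so their sum $\xi$ is a white noise on $\HH^{d+1}$.
The spectrum of $-\Delta$ on $\HH^{d+1}$ is $[d^2/4,\infty)$ \cite{Davies}.
For $m_\varphi^2>-d^2/4$, the field
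\begin{equation}
\varphi=(-\Delta+m_\varphi^2)^{-1/2}\xi
\end{equation}
is therefore a centered Gaussian field with covariance $(-\Delta+m_\varphi^2)^{-1}$.
This is the free scalar field, and each of its smeared values is almost surely a covariant function of the spins.
We make no claim about the optimal resolution for fields.

\section{Summary}

We have constructed the imaginary-time path-integral in the AdS bulk space as an exact average over the time-independent spins of a cHTN.
Local patterns of spins supply fair coins.
Parities of the coins along a multi-scale forest supply an infinite independent stream at every site, and each stream encodes a Brownian path from coarse to fine.
The construction covers every network with bounded spacing, every admissible state, every $d\ge2$, and any finite number of interacting particles.
Its locality is optimal, since the attainable resolutions are exactly those satisfying Eq.~(\ref{eq:test}).
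In flat space, no resolution tending to zero is attainable.

The description of the decohered network by one classical spin per site is taken from Refs.~\cite{KonishiEPL,Konishi}.
We have not derived it from a particular boundary theory.
The particle action is also an input, as it is in Ref.~\cite{Konishi}.
Given these inputs, the theorem shows that the spins suffice to generate the path-integral and determines how far away they must be read.

\begin{thebibliography}{99}
\bibitem{tHooft}G. 't Hooft, arXiv:gr-qc/9310026.
\bibitem{Susskind}L. Susskind, J. Math. Phys. {\bf 36}, 6377 (1995).
\bibitem{Maldacena}J. M. Maldacena, Adv. Theor. Math. Phys. {\bf 2}, 231 (1998).
\bibitem{Vidal}G. Vidal, Phys. Rev. Lett. {\bf 101}, 110501 (2008).
\bibitem{Swingle}B. Swingle, Phys. Rev. D {\bf 86}, 065007 (2012).
\bibitem{KonishiEPL}E. Konishi, EPL {\bf 129}, 11006 (2020); EPL {\bf 132}, 59901 (2020); arXiv:1903.11244.
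\bibitem{Konishi}E. Konishi, JHAP {\bf 1}(1), 47 (2021), arXiv:2106.05433.
\bibitem{KonishiMany}E. Konishi, arXiv:2211.11345.
\bibitem{KonishiLater}E. Konishi, JHAP {\bf 2}(4), 1 (2022); JHAP {\bf 3}(3), 37 (2023); arXiv:2501.07594.
\bibitem{OW}D. S. Ornstein and B. Weiss, J. Analyse Math. {\bf 48}, 1 (1987).
\bibitem{Ball}K. Ball, Ergodic Theory Dynam. Systems {\bf 25}, 711 (2005).
\bibitem{Bowen1}L. Bowen, Israel J. Math. {\bf 183}, 93 (2011).
\bibitem{Bowen2}L. Bowen, Geom. Funct. Anal. {\bf 29}, 659 (2019).
\bibitem{BH}M. R. Bridson and A. Haefliger, {\it Metric Spaces of Non-Positive Curvature} (Springer, Berlin, 1999), Chap.~III.H.
\bibitem{vN}J. von Neumann, Natl. Bur. Stand. Appl. Math. Ser. {\bf 12}, 36 (1951).
\bibitem{HHPR}N. Harvey, A. E. Holroyd, Y. Peres and D. Romik, Proc. London Math. Soc. {\bf 94}, 475 (2007), arXiv:math/0502484.
\bibitem{DS}S. Dereich and M. Scheutzow, Electron. J. Probab. {\bf 11}, 700 (2006).
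\bibitem{HY}X. He and F. Yuan, arXiv:2608.07879.
\bibitem{BS}M. Sh. Birman and M. Z. Solomyak, Mat. Sb. {\bf 73}, 331 (1967).
\bibitem{HanHoshi}T. S. Han and M. Hoshi, IEEE Trans. Inf. Theory {\bf 43}, 599 (1997).
\bibitem{DFMS}S. Dereich, F. Fehringer, A. Matoussi and M. Scheutzow, J. Theor. Probab. {\bf 16}, 249 (2003).
\bibitem{Davies}E. B. Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, Cambridge, 1989), Sec.~5.7.
\bibitem{Guneysu}B. G\"uneysu, {\it Covariant Schr\"odinger Semigroups on Riemannian Manifolds} (Birkh\"auser, Cham, 2017).
\bibitem{TW}Y. Takahashi and S. Watanabe, Lect. Notes Math. {\bf 851}, 433 (1981).
\bibitem{FK}T. Fujita and S. Kotani, J. Math. Kyoto Univ. {\bf 22}, 115 (1982).
\bibitem{Bao}N. Bao {\it et al.}, Phys. Rev. D {\bf 91}, 125036 (2015).
\bibitem{YHQ}Z. Yang, P. Hayden and X.-L. Qi, arXiv:1510.03784.
\end{thebibliography}

\end{document}
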